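\documentclass[11pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\R^{n\times n}}
\newcommand{\GY}{\mathcal{GY}}
\newcommand{\QC}{\mathcal{QC}}
\newcommand{\F}{\mathcal F}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dev}{dev}

\title{Gradient Young measures generated by quasiconformal maps:\\ all dimensions, and the sharp distortion in the plane}
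\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove, in every dimension $n\ge2$, that a $W^{1,n}$-gradient Young measure is generated by uniformly quasiconformal maps exactly when it is supported in a cone of $K$-quasiconformal matrices and its underlying deformation is injective. Boundary values can be preserved. The case $n=2$ is due to Bene\v{s}ov\'a and Kampschulte, whose generating maps have a distortion $\kappa(K)$ that may exceed $K$. We remove this loss: in the plane one can keep $K$ itself, or keep the boundary values with distortion $K+o(1)$. Keeping both is impossible in general, in every dimension. For $n\ge3$ and $K$ near $1$ we obtain the distortion $K+O((K-1)^2)$.
\end{abstract}

\section{Introduction}

Stable states of a hyperelastic body with reference configuration $\Omega\subset\R^n$, a bounded Lipschitz domain, are minimizers of
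\[
I(y)=\int_\Omega W(\nabla y)\dd x .
\]
Since matter does not interpenetrate, the deformation $y$ should be injective and orientation preserving, and $W(A)$ should be allowed to blow up as $\det A\to0_+$. Whether quasiconvexity still yields minimizers is Problem~1 in Ball's list \cite{Ball}. The classical proof of lower semicontinuity changes the boundary values of a sequence by taking convex combinations, and this destroys both constraints.

One may therefore fix a class of injective deformations and ask which oscillations, that is, which Young measures, it produces. Bene\v{s}ov\'a and Kru\v{z}\'ik \cite{BKr} answered this for planar bi-Lipschitz maps. Orientation preserving maps in $W^{1,p}$, $p<n$, were treated in \cite{KRW}. We consider quasiconformal maps, the homeomorphisms with $|\nabla y|^n\le K\det\nabla y$.

In the plane, Astala and Faraco \cite{AF} showed that a gradient Young measure supported in $\{|A|^2\le K\det A\}$ is generated by $K$-quasiregular maps, and by $K$-quasiconformal ones if it is homogeneous. They do not prescribe boundary values. Bene\v{s}ov\'a and Kampschulte \cite{BK} obtained injective generating maps with prescribed boundary values for non-homogeneous measures. Their cut-off raises $K$ to some $\kappa(K)$. As a result, their necessary and their sufficient condition for lower semicontinuity do not match, and their existence theorem needs a penalization. Later, Astala, Faraco, Guerra, Koski and Kristensen \cite{AFGKK1,AFGKK2} generated homogeneous measures by principal maps, and proved lower semicontinuity under a strengthened form of quasiconvexity. The results of \cite{AF,BK,AFGKK1,AFGKK2} rest on the Beltrami equation or on the Beurling--Ahlfors extension. We know of no counterpart for $n\ge3$, even for quasiregular generating maps.

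Here we prove the characterization in all dimensions, and we determine the optimal distortion in the plane. The main tool is a truncation theorem: maps that violate the distortion inequality by a small amount in $L^1$ are close in $W^{1,n}$ to quasiregular maps. As in Lipschitz truncation \cite{AcF,Mu}, a map is kept where a maximal function is small and is replaced elsewhere. We show that around a point where it is kept, the map is close at \emph{every} scale to a $K$-quasiconformal homeomorphism. These local models are then patched together by Sullivan's deformation theorem \cite{Su,TV1}. Patching one colour class of a Whitney cover at a time is a device of Tukia and V\"ais\"al\"a \cite{TV2}. In the plane we use instead the Beltrami correction of \cite{AF}, followed by a cut-off in the image.

The results are stated in Section~\ref{s:main}. Section~\ref{s:aux} collects facts on quasiconformal maps. The main theorems are derived in Section~\ref{s:proofs} from the truncation technique, which occupies Section~\ref{s:trunc}.

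\subsection{Background on gradient Young measures}

A family $\nu=\{\nu_x\}_{x\in\Omega}$ of probability measures on $\M$ is \emph{generated} by maps $u_j$ if $v(\nabla u_j)$ converges weakly$^*$ in $L^\infty(\Omega)$ to $\int v\dd\nu_x$ for all $v\in C_0(\M)$. We write $\nu\in\GY^n$ if this holds for a sequence $u_j\rightharpoonup y$ in $W^{1,n}(\Omega;\R^n)$. Then $\nabla y(x)=\int A\dd\nu_x(A)$, and $y$ is called the \emph{underlying deformation}. We use the following facts from \cite{KP,FMP}.
\begin{itemize}
\item[(Y1)] The $u_j$ can be chosen with $|\nabla u_j|^n$ equi-integrable. In that case $\int v(\nabla u_j)\dd x\to\iint v\dd\nu_x\dd x$ for all continuous $v$ with $|v(A)|\le C(1+|A|^n)$.
\item[(Y2)] For a.e.\ $x$, the constant family $\nu_x$ belongs to $\GY^n$, and $\det\nabla y(x)=\int\det A\dd\nu_x$.
\item[(Y3)] A measurable family belongs to $\GY^n$ if it has finite $n$-th moment, its barycentre is a gradient, and Jensen's inequality holds for quasiconvex functions of $n$-growth.
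\end{itemize}
Two sequences whose gradients differ by $o(1)$ in $L^n$ generate the same measure.

\subsection{Basic notation}

With $|A|$ the operator norm, put
\[
\M_K=\{A:|A|^n\le K\det A\},\qquad d_K(A)=(|A|^n-K\det A)_+ .
\]
A map in $W^{1,n}_{\rm loc}$ is \emph{$K$-quasiregular} if its gradient lies in $\M_K$ a.e. We always take its continuous representative. It is \emph{$K$-quasiconformal} if it is also injective. As in \cite{BK}, a sequence \emph{converges weakly in $\QC$} if its members are $K$-quasiconformal for one $K$ and it converges weakly in $W^{1,n}(\Omega;\R^n)$ to a non-constant map. The measures generated by such sequences form the class $\GY^{\QC}$. We write $B_R=B(0,R)$, and $sB$ for the ball concentric with $B$ and $s$ times as large.

The support condition that appears throughout is
\begin{equation}\label{supp}
\supp\nu_x\subset\M_K\quad\text{for a.e. }x\in\Omega .
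\end{equation}
By (Y2) it implies
\begin{equation}\label{jensen}
|\nabla y|^n\le\int|A|^n\dd\nu_x\le K\int\det A\dd\nu_x=K\det\nabla y ,
\end{equation}
so the underlying deformation is automatically $K$-quasiregular.

\section{Main results}\label{s:main}

\begin{theorem}\label{T1}
For all $n\ge2$ and $K>1$ there is $\kappa=\kappa(n,K)$ with the following property. Let $\nu\in\GY^n$ satisfy \eqref{supp} and have underlying deformation $y$. Then $\nu$ is generated by $\kappa$-quasiregular maps $y_j\rightharpoonup y$ in $W^{1,n}$, each equal to $y$ outside a compact subset of $\Omega$. If $y$ is injective, every $y_j$ is a homeomorphism of $\Omega$ onto $y(\Omega)$.

In particular, a measure $\nu\in\GY^n$ belongs to $\GY^{\QC}$ if and only if \eqref{supp} holds for some $K$ and $y$ is injective.

For $n\ge3$ there are $K_0(n)>1$ and $C(n)$ such that one may take
\begin{equation}\label{near}
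\kappa=K+C(n)(K-1)^2\qquad\text{whenever }K\le K_0(n).
\end{equation}
\end{theorem}

In the plane no distortion is lost.

\begin{theorem}\label{T2}
Let $n=2$ and $K\ge1$. Let $\nu\in\GY^2$ satisfy \eqref{supp} and have an injective underlying deformation $y$.
\begin{itemize}
\item[(a)] The measure $\nu$ is generated by $K_j$-quasiconformal maps $y_j\rightharpoonup y$ with $K_j\to K$, each equal to $y$ outside a compact subset of $\Omega$. If $y$ is $K'$-quasiconformal for some $K'<K$, one can take $K_j=K$.
\item[(b)] The measure $\nu$ is also generated by $K$-quasiconformal maps $\Phi_j\circ y_j\rightharpoonup y$, where the $\Phi_j$ are homeomorphisms of the plane that tend uniformly to the identity.
\end{itemize}
Thus $\nu\in\GY^2$ is generated by $K$-quasiconformal maps converging weakly in $\QC$ if and only if $y$ is injective and \eqref{supp} holds with the same $K$.
\end{theorem}

The two parts cannot be merged.

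\begin{proposition}\label{P3}
For all $n\ge2$ and $K>1$ there are $\Omega$ and $\nu\in\GY^n$, satisfying \eqref{supp} and with injective $y$, such that no sequence of $K$-quasiconformal maps in $y+W^{1,n}_0(\Omega;\R^n)$ generates $\nu$.
\end{proposition}

\begin{remark}
For $n\ge3$ we do not know whether $\kappa$ can be taken arbitrarily close to $K$. Formula \eqref{near} gives this only up to second order as $K\to1$. For large $K$ our constant comes from Theorem~\ref{Sull} and is not explicit. That theorem is not needed for \eqref{near} or for Theorem~\ref{T2}.
\end{remark}

Following \cite{BK}, we call $W$ \emph{$K$-quasiconformally quasiconvex} if $|\Omega|W(A)\le I(\varphi)$ whenever $\det A>0$ and $\varphi\in Ax+W_0^{1,n}(\Omega;\R^n)$ is $K$-quasiconformal. We call $I$ \emph{$K$-lower semicontinuous} if it is lower semicontinuous along all sequences of $K$-quasiconformal maps that converge weakly in $\QC$.

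\begin{theorem}\label{T4}
Let $K>1$, and let $W$ be continuous on $\{\det A>0\}$ with
\[
0\le W(A)\le C\big(1+|A|^p+(\det A)^{-q}\big),\qquad p,q>0 .
\]
\begin{itemize}
\item[(a)] Let $n=2$, $p<\frac{2K}{K-1}$ and $q<\frac1{K-1}$. Then $I$ is $K$-lower semicontinuous if and only if $W$ is $K$-quasiconformally quasiconvex. In that case, for every $K$-quasiconformal $g\in W^{1,2}(\Omega;\R^2)$, the functional $I$ has a minimizer among the $K$-quasiconformal maps in $g+W_0^{1,2}$.
\item[(b)] Let $n\ge3$. There is $s=s(n,K)>0$ such that the following holds if $p\le n+s$ and $q\le s$. For $K$-lower semicontinuity of $I$, it is sufficient that $W$ be $\kappa(n,K)$-quasiconformally quasiconvex, and necessary that $W$ be $K$-quasiconformally quasiconvex.
\end{itemize}
\end{theorem}

In \cite{BK}, the sufficient condition and the exponents in (a) involve $\kappa(K)$ instead of $K$.

\section{Auxiliary results on quasiconformal and quasiregular maps}\label{s:aux}

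The inverse of a $K$-quasiconformal map is $K^{n-1}$-quasiconformal, and distortion constants multiply under composition. For $1<R\le\infty$, let $\F_K(R)$ be the set of $K$-quasiconformal maps $f:B_R\to\R^n$ with $f(0)=0$ and $\diam f(B_1)=1$. The next lemma is standard; see \cite{Va,Ri} and \cite[Chapter 11]{He}.

\begin{lemma}\label{cpt}
\begin{itemize}
\item[(a)] A $K$-quasiconformal map on a ball $B$ is quasisymmetric on $sB$, $s<1$, with a modulus depending only on $n,K,s$. The set $\F_K(R)$ is compact under locally uniform convergence. If $f_k\in\F_K(R_k)$ and $R_k\to\infty$, a subsequence converges locally uniformly to an element of $\F_K(\infty)$.
\item[(b)] A sequence of $K$-quasiregular maps on a domain that is bounded in $L^n$ has a subsequence converging locally uniformly to a $K$-quasiregular map. If its members are injective, the limit is injective or constant.
\item[(c)] A non-constant quasiregular map on a domain is open, discrete and sense-preserving. Its Jacobian is positive a.e., and it is locally injective outside a relatively closed null set.
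\end{itemize}
\end{lemma}

\begin{lemma}[Injectivity]\label{inj}
Let $y$ be quasiconformal on a domain $D$.
\begin{itemize}
\item[(a)] If quasiregular maps $f_k$ tend to $y$ locally uniformly, then $f_k$ is injective on any given compact subset of $D$ for large $k$.
\item[(b)] If a quasiregular map $f$ equals $y$ outside a compact subset of $D$, then $f$ is a homeomorphism onto $y(D)$.
\item[(c)] If $h$ is quasiregular on an open set $U$ and $|h-\id|\le\delta$, then $h$ is injective on $\{x:\overline B(x,3\delta)\subset U\}$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{cpt}(c), a point $b\notin f(\partial D')$ has at most $\deg(f,D',b)$ preimages in $D'\Subset D$ under a non-constant quasiregular $f$. It has at least one if this degree is not zero.

(a) Otherwise, along a subsequence, $f_k(x_k)=f_k(x_k')$ with $x_k\ne x_k'$, and both sequences converge. They have the same limit $x$, since $y$ is injective. For a small ball $D'$ around $x$ and large $k$ we have $\deg(f_k,D',f_k(x_k))=1$, a contradiction.

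(b) Given $b$, let $D'\Subset D$ contain the compact set and $y^{-1}(\{b\})$. Then $\deg(f,D',b)=\deg(y,D',b)$, which is $1$ for $b\in y(D)$ and $0$ otherwise.

(c) All preimages of $h(x)$ lie within $2\delta$ of $x$. The linear homotopy to the identity gives $\deg(h,B(x,3\delta),h(x))=1$.
\end{proof}

We also recall the Caccioppoli inequality. Let $u\in W^{1,n}_{\rm loc}$, and let $\phi\ge0$ be Lipschitz with compact support. Integrating the Jacobian by parts and using H\"older's inequality, we get for every $c\in\R^n$
\begin{equation}\label{cacc}
\int\phi^n|\nabla u|^n\le L\int\phi^n\det\nabla u\quad\Longrightarrow\quad
\|\phi\nabla u\|_{L^n}\le nL\,\big\||u-c|\,|\nabla\phi|\big\|_{L^n}.
\end{equation}

The following is Sullivan's deformation theorem \cite{Su}, in the quantitative form of Tukia and V\"ais\"al\"a \cite[Section 3]{TV1}; see also \cite{Lu}. We state only the end point of the deformation. The theorem holds in all dimensions, including $n=4$.

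\begin{theorem}\label{Sull}
Let $U\subset\R^n$ be open, $Z\subset U$ compact, and $Z'\subset U$ a compact neighbourhood of $Z$. Give the space of embeddings $U\to\R^n$ the compact-open topology. On a neighbourhood of the inclusion there is a continuous map $h\mapsto\hat h$ into this space, fixing the inclusion, such that $\hat h=\id$ on $Z$ and $\hat h=h$ on $U\setminus Z'$. If $h$ is $L$-quasiconformal, then $\hat h$ is $\hat L$-quasiconformal, where $\hat L$ depends only on $L,n,U,Z,Z'$.
\end{theorem}

\begin{lemma}[Extension near the identity]\label{ext}
Given $t\in(0,1)$ and $L\ge1$, there are $L^*$, $\delta_1>0$ and a function $\omega$ with $\omega(\delta)\to0$ as $\delta\to0$, all depending only on $n,t,L$, such that the following holds. Let $Z\subset B_2$ be any set. Let $h$ be $L$-quasiregular on its open $t$-neighbourhood $N_t(Z)$, with $|h-\id|\le\delta\le\delta_1$. Then there is an $L^*$-quasiconformal map $h^*:\R^n\to\R^n$ with $h^*=h$ on $Z$ and $|h^*-\id|\le\omega(\delta)$.
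\end{lemma}

\begin{proof}
Fix a grid of closed cubes of diameter $t/4$, and let $Z_1$ be the union of the cubes that meet $Z$. Only finitely many sets $Z_1$ occur, so the constants may depend on $Z_1$. For $\delta<t/6$, Lemma~\ref{inj}(c) shows that $h$ is injective on $U=N_{t/4}(Z_1)$. Apply Theorem~\ref{Sull} to $U$, $Z_1$ and $Z'=\overline{N_{t/8}(Z_1)}$. Lemma~\ref{inj}(b), on each component, gives $\hat h(U)=h(U)$. The map $h\circ\hat h^{-1}$ equals $h$ on $Z_1$, and it is the identity outside the compact subset $h(Z')$ of $h(U)$. Let $h^*$ be its extension by the identity. Then $|h^*-\id|\le\sup_{Z'}|h-\hat h|$, which tends to $0$ with $\delta$.
\end{proof}

The last lemma is needed only for \eqref{near}. Its first three steps prove a form of Reshetnyak's stability theorem \cite{Re}, and Step~2 is the Gurov--Reshetnyak argument. Fix $\eta\in C_c^\infty(B_1)$ with $\eta\ge0$ and $\int\eta=1$.

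\begin{lemma}[Averages of almost conformal gradients]\label{avg}
For $n\ge3$ there are $K_0>1$ and $C_0$, depending only on $n$, such that for $K\le K_0$ and every $K$-quasiconformal $f:\R^n\to\R^n$,
\[
A_f:=\int\nabla f\,\eta\dd x\in\M_{K+C_0(K-1)^2}\setminus\{0\}.
\]
\end{lemma}

\begin{proof}
Put $\eps=K-1$ and $F=\nabla f$, and let $F_Q$ be the mean of $F$ over a cube $Q$. Let $\sigma\in[0,\infty]$ be the least constant such that $\fint_Q|F-F_Q|\le\sigma|F_Q|$ for all such $f$ and all $Q$. In this proof $C$ depends only on $n$.

\emph{Step 1: $\sigma\to0$ as $K\to1$.} Let $f_k\in\F_{K_k}(\infty)$ with $K_k\to1$. By Lemma~\ref{cpt}, \eqref{cacc} and Liouville's theorem, a subsequence converges weakly in $W^{1,n}_{\rm loc}$ to a linear similarity $S$. Let $\|A\|=(\operatorname{tr}A^TA/n)^{1/2}\le|A|$. For test functions $\phi\ge0$,
\[
\int\phi\|\nabla f_k\|^n\le K_k\int\phi\det\nabla f_k\to\int\phi\det S=\int\phi\|S\|^n .
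\]
By uniform convexity, $\nabla f_k\to S$ in $L^n_{\rm loc}$. Since $\sigma$ is invariant under similarities, the claim follows.

\emph{Step 2.} Make a Calder\'on--Zygmund decomposition of $|F-F_Q|$ at height $2\sigma|F_Q|$. The selected cubes $Q'$ fill at most half of $Q$ and satisfy $|F_{Q'}-F_Q|\le2^{n+1}\sigma|F_Q|$. Iterating $k$ times gives $|F-F_Q|\le((1+2^{n+1}\sigma)^k-1)|F_Q|$ outside a set of measure $2^{-k}|Q|$. Hence, for small $\sigma$ and $m=\max\{n,4\}$,
\begin{equation}\label{JN}
\Big(\fint_Q|F-F_Q|^m\Big)^{1/m}\le C\sigma|F_Q| .
\end{equation}

\emph{Step 3: $\sigma\le C\eps$.} The singular values of $F$ lie in $[|F|/K,|F|]$. Let $Q^*$ be concentric with $Q$ and $\Lambda\ge1$ times as large. After composing $f$ with a similarity, we may assume $|F_{Q^*}-\mathrm{Id}|\le C(\sigma+\eps)$. By \eqref{JN}, $X=F-\mathrm{Id}$ satisfies $\fint_{Q^*}|X|^4\le C(\sigma+\eps)^4$. With $\dev$ denoting the trace-free part,
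\[
|\dev(X+X^T)|=|\dev(F^TF)-\dev(X^TX)|\le C(\eps+|X|^2).
\]
For $n\ge3$, conformal Killing fields are polynomials of degree at most two. So the trace-free Korn inequality \cite{Re,Da} gives an affine matrix field $P$ with
\[
\Big(\fint_{Q^*}|X-P|^2\Big)^{1/2}\le C\Big(\fint_{Q^*}|\dev(X+X^T)|^2\Big)^{1/2}\le C(\eps+\sigma^2).
\]
Thus $\fint_{Q^*}|P|\le C(\sigma+\eps)$, and $P$ oscillates on $Q$ by at most $C(\sigma+\eps)/\Lambda$. Also $|F_Q|\ge\frac12$ once $K-1$ is small in terms of $\Lambda$. Taking the supremum over $f$ and $Q$,
\[
\sigma\le C\Lambda^{n/2}(\eps+\sigma^2)+C(\sigma+\eps)/\Lambda .
\]
Fix $\Lambda$ large. By Step 1, the terms containing $\sigma$ can then be absorbed.

\emph{Step 4.} By \eqref{JN} on $Q=[-1,1]^n$, we have $A_f\neq0$ and $\int|F-A_f|^n\eta\le C\eps^n|A_f|^n$. In the expansion of $\det F$ around $A_f$, the linear term has mean zero with respect to $\eta$. Therefore
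\[
|A_f|^n\le\int|F|^n\eta\le K\int\det F\,\eta\le K\det A_f+C\eps^2|A_f|^n ,
\]
and the lemma follows.
\end{proof}

\section{Proofs of the main theorems}\label{Proofs}\label{s:proofs}

We use Propositions~\ref{trunc} and~\ref{trunc2}, which are proved in Section~\ref{s:trunc}.

\begin{proof}[Proof of Theorem \ref{T1}]
A measure generated by $K$-quasiconformal maps is supported in the closed set $\M_K$. A non-constant limit of such maps is injective by Lemma~\ref{cpt}(b). This proves necessity.

Now assume \eqref{supp}. If $y$ is constant, then \eqref{jensen} gives $\nu_x=\delta_0$ and we take $y_j=y$. Otherwise, let $u_j$ be as in (Y1). Then $d_K(\nabla u_j)\to0$ in $L^1(\Omega)$. By Lemma~\ref{cpt}(c), there are open sets $D_m\Subset\Omega$ with $|\Omega\setminus D_m|\to0$ such that $y$ is locally injective near $\overline{D_m}$.

Fix $m$. Choose $\zeta_j\in C_c^\infty(D_m;[0,1])$ tending to $1$ on $D_m$ so slowly that $\|\nabla\zeta_j\|_\infty\|u_j-y\|_{L^n}\to0$. Put $u_j^m=y+\zeta_j(u_j-y)$. By equi-integrability,
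\[
\nabla u_j^m-\big(1_{D_m}\nabla u_j+1_{\Omega\setminus D_m}\nabla y\big)\to0\quad\text{in }L^n(\Omega).
\]
Hence $d_K(\nabla u^m_j)\to0$ in $L^1$. Proposition~\ref{trunc} with $E=\overline{D_m}$ gives $\kappa$-quasiregular maps $y_j^m$, equal to $y$ outside a compact set, such that
\[
\limsup_{j\to\infty}\|\nabla y_j^m-\nabla u_j\|_{L^n(\Omega)}\le\sup_j\|\nabla u_j-\nabla y\|_{L^n(\Omega\setminus D_m)} .
\]
The right side tends to $0$ as $m\to\infty$. So a diagonal sequence $y_j=y_j^{m(j)}$ satisfies $\nabla y_j-\nabla u_j\to0$ in $L^n$. It generates $\nu$ and converges weakly to $y$. The statement on injectivity is Lemma~\ref{inj}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
For (a), repeat the preceding proof with Proposition~\ref{trunc2} in place of Proposition~\ref{trunc}.

For (b), let $H_j$ be the pointwise distortion of $y_j^{-1}$, so that $H_j\le K_j$. On $y(\Omega)$, let $\lambda_j$ be the non-negative multiple of the Beltrami coefficient of $y_j^{-1}$ for which
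\[
\frac{1+|\lambda_j|}{1-|\lambda_j|}=\max\{1,H_j/K\}.
\]
Put $\lambda_j=0$ elsewhere. Then $\|\lambda_j\|_\infty\to0$. Since $y_j=y$ near $\partial\Omega$, the function $\lambda_j$ has compact support in $y(\Omega)$, a set of finite area.

Let $\Phi_j$ be the principal solution of $\bar\partial\Phi_j=\lambda_j\partial\Phi_j$; see \cite[Chapter 5]{AIM}. Where $\lambda_j\ne0$, the differentials of $\Phi_j$ and $y_j^{-1}$ have the same direction of maximal stretching. So $\Phi_j\circ y_j$ has distortion $\min\{H_j\circ y_j,K\}\le K$.

Let $\mathcal C$ and $\mathcal S$ be the Cauchy and Beurling transforms. Then $\Phi_j=\id+\mathcal Cg_j$ with $g_j=(\mathrm{Id}-\lambda_j\mathcal S)^{-1}\lambda_j$. The functions $g_j$ vanish outside $y(\Omega)$ and tend to $0$ in $L^2\cap L^3$. Hence $\Phi_j\to\id$ uniformly, and $\nabla\Phi_j-\mathrm{Id}\to0$ in $L^2(\C)$. By a change of variables,
\[
\int_\Omega|\nabla(\Phi_j\circ y_j)-\nabla y_j|^2\le K_j\int_{y(\Omega)}|\nabla\Phi_j-\mathrm{Id}|^2\to0 .
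\]
So $\Phi_j\circ y_j$ generates $\nu$ and converges weakly to $y$. Necessity in the last assertion was shown above.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P3}]
In each case we find a non-trivial $\nu$ such that $y$ is the only $K$-quasiconformal map in $y+W_0^{1,n}$.

Let $n\ge3$. Take $\Omega=(0,1)^n$ and $y=Ax$, where $A=\operatorname{diag}(\lambda,1,\dots,1)$ and $\lambda^{n-1}=K$. For small $t>0$, the matrices $A_\pm=A\pm t\,e_2\otimes e_3$ have norm and determinant $\lambda$. So the laminate $\nu=\frac12(\delta_{A_+}+\delta_{A_-})$ satisfies \eqref{supp}. If $g\in y+W^{1,n}_0$ is $K$-quasiconformal, then
\[
\lambda^n=\Big|\int_\Omega\partial_1g\Big|^n\le\int_\Omega|\partial_1g|^n\le K\int_\Omega\det\nabla g=\lambda^n .
\]
Strict convexity gives $\partial_1g=\lambda e_1$, and hence $g=y$.

Let $n=2$, and let $\Omega$ be the unit disc. By \cite{BLMM,Rei}, there is a $K$-quasiconformal self-map $y$ of $\Omega$ with two properties: its Beltrami coefficient vanishes on a set $Z$ of positive area, and no other $K$-quasiconformal self-map has the same boundary values. Any $K$-quasiconformal $g\in y+W_0^{1,2}$ is such a self-map. Indeed, extend $y$ to the plane by reflection, extend $g$ by $y$, and apply Lemma~\ref{inj}(b). So $g=y$. Put $\nu_x=\delta_{\nabla y(x)}$ outside $Z$. On $Z$, let $\nu_x$ give mass $\frac12$ to each of the matrices $\nabla y(x)(\mathrm{Id}\pm t\,e_1\otimes e_2)$. Then $\nu\in\GY^2$ by (Y3), and \eqref{supp} holds for small $t>0$.
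\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
\emph{Necessity.} Let $\varphi\in Ax+W_0^{1,n}$ be $K$-quasiconformal. As in \eqref{jensen}, $A\in\M_K$. Cover $\Omega$, up to a null set, by disjoint sets $a_i+\eps_i\overline\Omega\subset\Omega$ with $\eps_i\le1/j$. On these sets put $\varphi_j(x)=Aa_i+\eps_i\varphi((x-a_i)/\eps_i)$. Extended by $Ax$, the map $\varphi_j$ is $K$-quasiconformal by Lemma~\ref{inj}(b). Moreover $\varphi_j\rightharpoonup Ax$ and $I(\varphi_j)=I(\varphi)$. Hence $|\Omega|W(A)\le I(\varphi)$.

\emph{Sufficiency.} Let $K$-quasiconformal maps $y_j$ converge weakly in $\QC$ to $y$. We may assume that $I(y_j)$ converges and that the sequence generates some $\nu$. With $W(0):=0$, the function $W$ is lower semicontinuous on $\M_K$, so $\lim I(y_j)\ge\iint W\dd\nu_x\dd x$. Fix $x$ as in (Y2) such that $\nu_x$ is supported in $\M_K$ and $A=\nabla y(x)$ has positive determinant. It remains to show that
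\begin{equation}\label{Wj}
W(A)\le\int W\dd\nu_x .
\end{equation}

Suppose first that $n=2$ and $|A|^2=K\det A$. Take a unit vector $\xi$ with $|A\xi|=|A|$. Then
\[
|A\xi|^2\le\int|X\xi|^2\dd\nu_x(X)\le\int|X|^2\dd\nu_x(X)\le K\det A=|A\xi|^2 .
\]
So $\nu_x$-a.e.\ $X$ satisfies $X\xi=A\xi$, $|X|=|X\xi|$ and $\det X=\det A$. These conditions force $X=A$, and \eqref{Wj} is trivial.

In all other cases, Theorem~\ref{T2}(a) or Theorem~\ref{T1} generates $\nu_x$ by $L$-quasiconformal maps $\varphi_j\in Ax+W_0^{1,n}$. Here $L=K$ if $n=2$, and $L=\kappa$ if $n\ge3$. Extend them by $Ax$ to $\R^n$. As in \cite[Lemma 4.1]{BK}, we apply higher integrability to $\varphi_j$ and $\varphi_j^{-1}$, using \cite{As} for $n=2$ and \cite{Ge} for $n\ge3$. Since
\[
\int_\Omega(\det\nabla\varphi_j)^{-q'}=\int_{A\Omega}(\det\nabla\varphi_j^{-1})^{1+q'},
\]
this bounds $|\nabla\varphi_j|^{p'}+(\det\nabla\varphi_j)^{-q'}$ in $L^1(\Omega)$ for some $p'>p$ and $q'>q$, provided $s$ is small in case (b). Thus $\nu_x(\{0\})=0$, and $W(\nabla\varphi_j)$ is equi-integrable. Therefore $|\Omega|W(A)\le I(\varphi_j)\to|\Omega|\int W\dd\nu_x$, which is \eqref{Wj}.

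\emph{Minimizers.} All maps in $g+W_0^{1,2}$ have the same positive Jacobian integral. So the admissible class is bounded in $W^{1,2}$ and its weak limits are non-constant. It is weakly closed by Lemma~\ref{cpt}(b), and the direct method applies.
\end{proof}

\section{A truncation technique for quasiconformal maps}\label{s:trunc}

\begin{proposition}\label{trunc}
Let $K>1$. Let $y\in W^{1,n}(\Omega;\R^n)$ be $K$-quasiregular, and locally injective near a compact set $E\subset\Omega$. Suppose that $u_j\in W^{1,n}(\Omega;\R^n)$ satisfy
\begin{equation}\label{hyp}
u_j=y\ \text{ outside }E,\qquad u_j\to y\ \text{ in }L^n,\qquad d_K(\nabla u_j)\to0\ \text{ in }L^1 .
\end{equation}
Then there are $\kappa(n,K)$-quasiregular maps $y_j$, equal to $y$ outside a compact subset of $\Omega$, such that $\nabla y_j-\nabla u_j\to0$ in $L^n(\Omega)$. For $n\ge3$ and $K\le K_0$, one can take $\kappa$ as in \eqref{near}.
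\end{proposition}

\begin{proposition}\label{trunc2}
Let $n=2$ and $1\le K'\le K$. Let $y\in W^{1,2}(\Omega;\R^2)$ be $K'$-quasiconformal, and assume \eqref{hyp} for a compact set $E\subset\Omega$. Then the same conclusion holds with maps $y_j$ of distortion at most $\max\{K,K'+o(1)\}$.
\end{proposition}

The proof of Proposition~\ref{trunc} has two ingredients. The first propagates closeness to a homeomorphism from one scale to the next. The second fills an open set on which such closeness is known. Below, $C$ depends only on $n$ and $K$.

\begin{definition}
A map $u$ is \emph{$\delta$-good} on a ball $B$ if there is a $K$-quasiconformal $f:2B\to\R^n$ with
\[
\Big(\fint_B|u-f|^n\Big)^{1/n}\le\delta\diam f(B).
\]
\end{definition}

\begin{lemma}[Passing to a smaller scale]\label{step}
There is $\delta_0(n,K)>0$ such that for each $\delta\in(0,\delta_0]$ the following holds for all sufficiently small $\tau>0$, depending on $n,K,\delta$. If $u\in W^{1,n}(B(z,r);\R^n)$ is $\delta$-good on $B(z,r)$ and
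\begin{equation}\label{sound}
\int_{B(z,s)}d_K(\nabla u)\le\tau\int_{B(z,s)}|\nabla u|^n\qquad\text{for all }s\le r,
\end{equation}
then $u$ is $\delta$-good on $B(z,r/4)$.
\end{lemma}

\begin{proof}
Both conditions are invariant under similarities. So let $B(z,r)=B_1$, and let the comparison map lie in $\F_K(2)$.

We first choose $\delta_0$ so that every $K$-quasiregular map on $B_1$ that is $\delta_0$-good on $B_1$ is injective on $B_{1/2}$. If this were impossible, Lemma~\ref{cpt} would give $K$-quasiregular maps, none injective on $B_{1/2}$, converging locally uniformly in $B_1$ to an element of $\F_K(2)$. This contradicts Lemma~\ref{inj}(a).

Fix $\delta\le\delta_0$. Suppose the conclusion fails for maps $u_k$, with comparison maps $f_k$ and constants $\tau_k\to0$. We may assume that $f_k\to f\in\F_K(2)$. The $u_k$ are bounded in $L^n(B_1)$.

Let $\phi$ be a radially non-increasing cut-off function in $B_1$. Integrating \eqref{sound} over the level sets of $\phi^n$ gives $\int\phi^nd_K(\nabla u_k)\le\tau_k\int\phi^n|\nabla u_k|^n$. For $\tau_k\le\frac12$ it follows that
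\[
\int\phi^n|\nabla u_k|^n\le2K\int\phi^n\det\nabla u_k .
\]
By \eqref{cacc}, the $u_k$ are bounded in $W^{1,n}_{\rm loc}(B_1)$. Hence $d_K(\nabla u_k)\to0$ in $L^1_{\rm loc}(B_1)$.

A subsequence converges to some $v$, weakly in $W^{1,n}_{\rm loc}$ and strongly in $L^n_{\rm loc}$. The Jacobians converge as distributions, so $v$ is $K$-quasiregular. By Fatou's lemma, $v$ is $\delta$-good on $B_1$, with comparison map $f$. So $v$ is $K$-quasiconformal on $B_{1/2}$. Since $u_k\to v$ in $L^n(B_{1/4})$, the map $u_k$ is $\delta$-good on $B_{1/4}$ for large $k$, with comparison map $v$. This is a contradiction.
\end{proof}

\begin{lemma}[Filling an open set]\label{fill}
For $K>1$ there are $\kappa>K$ and $\delta_2>0$, depending only on $n$ and $K$, with the following property. Let $O\subset\R^n$ be bounded and open, $\rho=\dist(\cdot,\partial O)$ and $u\in W^{1,n}(O;\R^n)$. Let $\delta\le\delta_2$. Suppose that for each $x\in O$ there is a $K$-quasiconformal map $f_x$ on $B(x,3\rho(x))$ with
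\begin{equation}\label{model}
\Big(\fint_{B(x,\rho(x))}|u-f_x|^n\Big)^{1/n}\le\delta\diam f_x\big(B(x,\rho(x))\big).
\end{equation}
Then there is a $\kappa$-quasiregular map $w:O\to\R^n$ with
\begin{equation}\label{energy}
\int_O|\nabla w|^n+\int_O\frac{|w-u|^n}{\rho^n}\le C\int_O|\nabla u|^n .
\end{equation}
For $n\ge3$ and $K\le K_0$, one can take $\kappa=K+(C_0+1)(K-1)^2$.
\end{lemma}

\begin{proof}[Proof for general $K$]
We write $\omega(\delta)$ for functions that depend only on $n$ and $K$ and tend to $0$ with $\delta$. They may change from line to line.

\emph{Step 1: the cover.} By the Vitali covering lemma, $O$ is covered by balls $B_i=B(x_i,r_i)$, $r_i=\rho(x_i)/100$, such that the balls $\frac15B_i$ are disjoint. Call $i$ and $l$ \emph{neighbours} if $5B_i\cap5B_l\ne\emptyset$. In that case $\frac{19}{21}\le r_l/r_i\le\frac{21}{19}$ and $20B_i\subset100B_l$. The number of neighbours of an index is bounded in terms of $n$. So the indices can be given colours $1,\dots,N$, with $N=N(n)$, in such a way that distinct neighbours have different colours.

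Put $f_i=f_{x_i}$, which is defined on $300B_i$, and $a_i=\diam f_i(B_i)$. By \eqref{model} and quasisymmetry,
\begin{equation}\label{ui}
\Big(\fint_{100B_i}|u-f_i|^n\Big)^{1/n}\le C\delta a_i .
\end{equation}
For neighbours $i,l$, the mean of $|f_i-f_l|$ over $10B_i$ is therefore at most $C\delta(a_i+a_l)$. By Lemma~\ref{cpt}(a), the map $(f_i-f_l)/(a_i+a_l)$ has a modulus of continuity on $10B_i$, in units of $r_i$, that depends only on $n$ and $K$. Hence $|f_i-f_l|\le\omega(\delta)(a_i+a_l)$ on $5B_i$. Since $a_l\le C\diam f_l(B_i)$, we obtain for small $\delta$
\begin{equation}\label{nb}
a_l\le Ca_i,\qquad |f_i-f_l|\le\omega(\delta)a_i\quad\text{on }5B_i .
\end{equation}

\emph{Step 2: patching.} Let $s_m=2-m/N$, and let $V_m$ be the union of the balls $s_mB_l$ of colour at most $m$. We construct $L_m$-quasiregular maps $w_m:V_m\to\R^n$, for $m=0,\dots,N$, such that
\begin{equation}\label{ind}
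|w_m-f_i|\le\omega(\delta)a_i\quad\text{on }V_m\cap5B_i,\ \text{ for every }i .
\end{equation}
The constants $L_m$ depend on $n$ and $K$, but not on $\delta$. We start with $V_0=\emptyset$ and $L_0=K$.

Suppose that $w_m$ is given. Let $V_m'\subset V_m$ be the union of the balls $s_{m+1}B_l$ of colour at most $m$. For $i$ of colour $m+1$, put $Z_i=V_m'\cap s_{m+1}B_i$. The $r_i/(2N)$-neighbourhood of $Z_i$ lies in $V_m\cap3B_i$.

By quasisymmetry, for $x\in3B_i$ and $0<s\le1$, the set $f_i(B(x,sr_i))$ contains $B(f_i(x),c\,a_i)$, where $c=c(n,K,s)>0$. So \eqref{ind} shows that, for small $\delta$, the map
\[
h_i=f_i^{-1}\circ w_m
\]
is defined on this neighbourhood of $Z_i$ and satisfies $|h_i-\id|\le\omega(\delta)r_i$. It is $K^{n-1}L_m$-quasiregular. Apply Lemma~\ref{ext}, rescaled, with $t=1/(2N)$ and $L=K^{n-1}L_m$. It gives an $L^*$-quasiconformal map $h_i^*$ with $h_i^*=h_i$ on $Z_i$ and $|h_i^*-\id|\le\omega(\delta)r_i$. If $Z_i$ is empty, take $h_i^*=\id$. Define
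\[
w_{m+1}=\begin{cases}w_m&\text{on }V_m',\\ f_i\circ h_i^*&\text{on }s_{m+1}B_i,\ \text{for $i$ of colour }m+1 .\end{cases}
\]
The balls of colour $m+1$ are disjoint, and the two formulas agree on $Z_i$. So $w_{m+1}$ is well defined on $V_{m+1}$. It is given on open sets by quasiregular maps, so it is $L_{m+1}$-quasiregular with $L_{m+1}=\max\{L_m,KL^*\}$. On $s_{m+1}B_i$ we have $|w_{m+1}-f_i|\le\omega(\delta)a_i$. Together with \eqref{nb}, this gives \eqref{ind} for $m+1$.

There are only $N$ steps, so one choice of $\delta_2$ serves for all of them. We put $w=w_N$, which is defined on $V_N=O$, and $\kappa=\max\{L_N,2K\}$.

\emph{Step 3: the estimate.} For small $\delta$ we have $|w-f_i|\le a_i$ on $5B_i$. By \eqref{cacc} and \eqref{ui},
\[
\int_{B_i}|\nabla w|^n+\int_{B_i}\frac{|w-u|^n}{\rho^n}\le Ca_i^n .
\]
By the compactness of $\F_K(2)$, the mean oscillation of $f_i$ on $B_i$ is at least $a_i/C$. By \eqref{ui}, the same is true for $u$ when $\delta$ is small. The Poincar\'e inequality now gives $a_i^n\le C\int_{B_i}|\nabla u|^n$. The balls $B_i$ have bounded overlap, and summing over $i$ proves \eqref{energy}.
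\end{proof}

\begin{proof}[Proof for $n\ge3$ and $K\le K_0$]
We mollify with a variable radius. For $\theta\in(0,\frac12)$, put
\[
w(x)=\int u\big(x+\theta\rho(x)\xi\big)\eta(\xi)\dd\xi .
\]
This map is locally Lipschitz in $O$. For $0\le s\le1$ and $|\xi|\le1$, the map $T_{s,\xi}(x)=x+s\theta\rho(x)\xi$ is a bi-Lipschitz injection of $O$ into itself, with Jacobian at least $\frac12$. Almost everywhere,
\[
|\nabla w|\le2\int|\nabla u|\circ T_{1,\xi}\;\eta(\xi)\dd\xi,\qquad
\frac{|w-u|}{\rho}\le\int_0^1\!\!\int|\nabla u|\circ T_{s,\xi}\;\eta(\xi)\dd\xi\dd s .
\]
So \eqref{energy} follows from Minkowski's inequality.

Fix a point $x$ at which $\rho$ is differentiable. Put $r=\theta\rho(x)$, $a=\diam f_x(B(x,r))$ and $v(\xi)=(u(x+r\xi)-f_x(x))/a$. Then
\begin{equation}\label{gradw}
\frac ra\nabla w(x)=\int\nabla v\,\eta\dd\xi+\theta\Big(\int\nabla v(\xi)\xi\,\eta\dd\xi\Big)\otimes\nabla\rho(x).
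\end{equation}
The same rescaling turns $f_x$ into an element of $\F_K(3/\theta)$. Let $\gamma\in(0,1)$, and choose first $\theta$ and then $\delta$ small. By Lemma~\ref{cpt}(a) and \eqref{model}, there is $f\in\F_K(\infty)$ with $\|v-f\|_{L^n(B_1)}\le\gamma$. Integrating by parts, we see that the right side of \eqref{gradw} differs from $A_f$ by at most $C(\gamma+\theta)$.

By Lemma~\ref{avg}, the matrices $A_f$ with $f\in\F_K(\infty)$ form a compact subset of $\M_{K+C_0(K-1)^2}\setminus\{0\}$. This set lies in the interior of $\M_\kappa$ for $\kappa=K+(C_0+1)(K-1)^2$. So $\nabla w(x)\in\M_\kappa$ if $\gamma$, $\theta$ and $\delta$ are small in terms of $n$ and $K$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{trunc}]
Let $\kappa$ and $\delta_2$ be given by Lemma~\ref{fill}. Fix $\delta\le\delta_0$, small in terms of $n$ and $K$ as specified below. Take $\tau\in(0,1)$ as in Lemma~\ref{step}, with $K/(1-\tau)\le\kappa$. Choose $r_0>0$ so that, for every $e\in E$, the ball $B(e,5r_0)$ lies in $\Omega$ and $y$ is injective on it. Put $E'=\{z:\dist(z,E)\le2r_0\}$.

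\emph{The bad set.} Let $O_j$ be the set of all $z\in E'$ for which $u_j$ violates \eqref{sound} with $r=r_0$. Since $d_K(\nabla u_j)=0$ outside $E$, each such $z$ is within $r_0$ of $E$. So $O_j$ is open, and $\partial O_j\subset E'\setminus O_j$. By Lebesgue's differentiation theorem, $d_K(\nabla u_j)\le\tau|\nabla u_j|^n$ a.e.\ outside $O_j$. Hence
\begin{equation}\label{off}
\nabla u_j\in\M_\kappa\quad\text{a.e.\ in }\Omega\setminus O_j .
\end{equation}
By the Besicovitch covering theorem,
\begin{equation}\label{small}
\int_{O_j}|\nabla u_j|^n\le\frac C\tau\int_\Omega d_K(\nabla u_j)\to0 .
\end{equation}
Let $\rho_j=\dist(\cdot,\partial O_j)$. Then $\sup_{O_j}\rho_j\to0$. Otherwise some fixed ball would lie in infinitely many $O_j$, and by \eqref{small} the locally injective map $y$ would be constant on it.

\emph{Local models.} For $z\in E'$ and $r_0/4\le r\le r_0$, the map $y$ is $K$-quasiconformal on $B(z,2r)$, and $\diam y(B(z,r))$ is bounded away from zero. Since $u_j\to y$ in $L^n$, for large $j$ the map $u_j$ is $\delta$-good on all these balls $B(z,r)$. Iterating Lemma~\ref{step}, we find that $u_j$ is $\delta$-good on $B(z,r)$ for all $z\in E'\setminus O_j$ and \emph{all} $r\le r_0$.

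Let $j$ also be so large that $2\rho_j\le r_0$ on $O_j$. Given $x\in O_j$, let $z$ be a nearest point of $\partial O_j$, and let $f_x$ be a comparison map for the ball $B(z,2\rho_j(x))$. It is defined on $B(x,3\rho_j(x))$. By quasisymmetry, it satisfies \eqref{model} with $C\delta$ in place of $\delta$. We require $C\delta\le\delta_2$.

\emph{Conclusion.} Lemma~\ref{fill} gives a $\kappa$-quasiregular map $w_j$ on $O_j$ satisfying \eqref{energy}. Thus $w_j-u_j\in W^{1,n}(O_j)$ and $(w_j-u_j)/\rho_j\in L^n(O_j)$. Cutting off with functions of $\rho_j$ shows that $w_j-u_j\in W_0^{1,n}(O_j)$. So the map $y_j$, equal to $w_j$ on $O_j$ and to $u_j$ elsewhere, belongs to $W^{1,n}(\Omega;\R^n)$. It equals $y$ outside $E'$, and it is $\kappa$-quasiregular by \eqref{off}. By \eqref{energy} and \eqref{small},
\[
\int_\Omega|\nabla y_j-\nabla u_j|^n\le C\int_{O_j}|\nabla u_j|^n\to0 .
\]
For the finitely many remaining $j$, take $y_j=y$.
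\end{proof}

\begin{proof}[Proof of Proposition \ref{trunc2}]
Identify $\R^2$ with $\C$, and put $k=\frac{K-1}{K+1}$. A map is $K$-quasiregular exactly when $|\bar\partial u|\le k|\partial u|$ a.e. We begin with the correction used in \cite{AF}. Choose a measurable $\mu_j$ with $|\mu_j|\le k$, vanishing outside $\Omega$, that minimizes pointwise the modulus of
\[
e_j=\bar\partial u_j-\mu_j\partial u_j .
\]
Then $|e_j|=(|\bar\partial u_j|-k|\partial u_j|)_+$. Since $d_K(\nabla u_j)=(K+1)|\nabla u_j||e_j|\ge|e_j|^2$, we have $e_j\to0$ in $L^2$. In $\Omega\setminus E$, the function $e_j$ vanishes and $\mu_j$ is the Beltrami coefficient of $y$.

The Beurling transform is an isometry of $L^2$. So $w_j=-\mathcal C(\mathrm{Id}-\mu_j\mathcal S)^{-1}e_j$ tends to $0$ in $W^{1,2}(\Omega)$, and it solves $\bar\partial w_j-\mu_j\partial w_j=-e_j$. Hence $u_j+w_j$ is $K$-quasiregular.

In $\Omega\setminus E$, the maps $w_j$ and $y$ solve the same Beltrami equation. By the Sto\"ilow factorization \cite[Chapter 5]{AIM}, $w_j=g_j\circ y$ there, with $g_j$ holomorphic on $y(\Omega\setminus E)$. By Lemma~\ref{cpt}(b), $w_j\to0$ locally uniformly in $\Omega\setminus E$. Thus $g_j\to0$ in $C^1_{\rm loc}(y(\Omega\setminus E))$.

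We now cut off in the image. Take $\chi\in C_c^\infty(y(\Omega);[0,1])$ with $\chi=1$ near $y(E)$, and put
\[
y_j=u_j+(\chi\circ y)\,w_j .
\]
Near $E$, this is the $K$-quasiregular map $u_j+w_j$. Outside $E$, it equals $(\id+\chi g_j)\circ y$. The map $\id+\chi g_j$ is holomorphic outside $\supp\nabla\chi$, which is a compact subset of $y(\Omega\setminus E)$. On that set it tends to the identity in $C^1$. So outside $E$ the distortion of $y_j$ is at most $K'+o(1)$. Moreover, $y_j=y$ outside the compact set $y^{-1}(\supp\chi)$. Finally,
\[
\nabla y_j-\nabla u_j=(\chi\circ y)\nabla w_j+w_j\otimes\nabla(\chi\circ y)\to0\quad\text{in }L^2(\Omega),
\]
because $w_j\to0$ uniformly on the support of $\nabla(\chi\circ y)$.
\end{proof}

\end{document}
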